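\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\WT}{\overline{\mathcal{W}}{}^{T}_1}
\newcommand{\Ent}{\mathsf{Ent}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Contraction of the Mean-Field Langevin System:\\ a Proof by One Gaussian Step}}
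\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Kazeykina and Ren proved that the mean-field Langevin system attached to a regularized relaxed control problem contracts in Wasserstein distance, at an explicit rate and without convexity, when the interaction is weak. We give a short proof of their theorem with the same constants. It consists in differentiating a concave transport distance between the marginal laws, by means of one Gaussian integral and Taylor's formula. No coupled process is constructed, and neither It\^o calculus nor partial differential equations are used. We also give a short proof that the invariant measure is the optimal control.
\end{abstract}

\paragraph*{Keywords:} Mean-Field Langevin Dynamics, Wasserstein Contraction, Relaxed Control

\paragraph*{MSC:} 60H10, 60J60, 49Q22

\section{Introduction}

We are concerned with the regularized control problem
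\[
\inf_\nu\ V(\nu)+\frac{\sigma^2}{2}\int_0^T\Ent(\nu_t)\,dt,
\]
where $V$ is the cost of steering an ordinary differential equation by a family $\nu=(\nu_t)_{t\in[0,T]}$ of probability measures on $\R^m$. When $t$ is read as depth, this is a model for the training of a wide residual network, see \cite{HKR19,JSS19}. Hu, Kazeykina and Ren \cite{HKR19} proposed to reach the minimizer by running, in a second time variable $s$, the Langevin equations
\begin{equation}\label{intro:sys}
d\Theta^s_t=b^{\nu^s}_t(\Theta^s_t)\,ds+\sigma\,dW_s,\qquad \nu^s_t=\Law(\Theta^s_t),\qquad t\in[0,T],
\end{equation}
in which $-b^\nu_t$ is the gradient of the Hamiltonian in the control variable. Their main theorem \cite[Theorem 3.11]{HKR19} assumes that the Hamiltonian is convex at large distances only. It bounds the distance between two solutions of \eqref{intro:sys} by an explicit exponential, which decays when the interaction is weak compared with the noise.

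The proof in \cite{HKR19} combines the reflection coupling of Lindvall and Rogers \cite{LR86} with the concave distance of Eberle \cite{Ebe16}, which has its origin in the work of Chen and Wang \cite{CW97}. Two solutions of \eqref{intro:sys} have different drifts, so they do not stay together once they have met, and the reflection is singular where they meet. Following Eberle, Guillin and Zimmer \cite{EGZ19}, one therefore mixes reflected and synchronous noise in an $\eps$-neighbourhood of the diagonal, applies the It\^o--Tanaka formula, and lets $\eps\to0$. Reflection coupling also underlies the extension to games in \cite{CKR20}. Other ways around the diagonal have been developed for related models. Wang \cite{Wan21} reflects until the first meeting, uses synchronous noise afterwards, and restarts from an optimal coupling at each instant. Huang \cite{Hua24} reflects two copies of the same equation and accounts for the change of coefficients by Duhamel's formula. On the analytic side, Andrews and Clutterbuck \cite{AC11}, Porretta and Priola \cite{PP13} and Porretta \cite{Por22} replace the coupling by a maximum principle in doubled variables. Each of these routes requires either the stochastic calculus of a singular coupled equation or a solution theory for a parabolic equation.

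Our observation is that neither is needed. To bound the derivative in $s$ of a distance between marginal laws, one may replace the dynamics by a single Euler step, which is a shift followed by a Gaussian convolution. If a test function $h$ has modulus of continuity $f$, extended to $\R$ as an odd function, then folding the Gaussian integral along a hyperplane gives
\begin{equation}\label{intro:fold}
\EE\,h(a+\sigma W_\tau)-\EE\,h(\tilde a+\sigma W_\tau)\le \EE\,f\big(|a-\tilde a|+2\sigma\sqrt\tau\,N\big),\qquad N\sim\mathcal N(0,1).
\end{equation}
The right-hand side vanishes on the diagonal, and elsewhere Taylor's formula produces the term $2\sigma^2f''$ responsible for the contraction. We also alter Eberle's function $f$ slightly, so that it becomes $C^2$ on $(0,\infty)$ with no loss in the constants.

Several ingredients have a history. Inequality \eqref{intro:fold} is the dual form of the maximal reflection coupling of two Gaussian laws, which Eberle and Majka \cite{EM19} use for Euler schemes with a fixed step, and it is a heat-equation instance of the modulus estimates in \cite{AC11}. Reading a contraction rate from one short step is the idea of Ollivier's coarse Ricci curvature \cite{Oll09}, carried over to diffusions and continuous time by Veysseire \cite{Vey11,Vey12}. The differentiation along an optimal coupling chosen afresh at each time appears in \cite{Wan21}. What we add is the $C^2$ choice of $f$ and the combination of these ideas into an elementary proof which recovers the constants of \cite{HKR19} exactly. We use no result of \cite{HKR19} and no contraction theorem from elsewhere. The energy identity and the convex case, which are separate results of \cite{HKR19}, are not treated here.

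Section \ref{sec:prelim} fixes the setting and Section \ref{sec:main} contains the statements. Wellposedness is established in Section \ref{sec:well}. The contraction theorem and its corollary are proved in Section \ref{sec:contraction}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Regularized Relaxed Optimal Control}

Fix $T,\sigma>0$. Let $Z$ be a random variable representing the data, write $\E$ for the expectation over $Z$, and let the initial state $X_0\in\R^d$ be a bounded function of $Z$. A control is a measurable family $\nu=(\nu_t)_{t\in[0,T]}$ of probability measures on $\R^m$, defined up to a null set of times. Its state process and its cost are
\begin{align*}
X^\nu_t&=X_0+\int_0^t\!\int_{\R^m}\phi(r,X^\nu_r,a,Z)\,\nu_r(da)\,dr,\\
V(\nu)&=\E\Big[\int_0^T\!\int_{\R^m}L(t,X^\nu_t,a,Z)\,\nu_t(da)\,dt+G(X^\nu_T,Z)\Big],
\end{align*}
for measurable coefficients $\phi,L,G$. The regularized cost is
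\[
V^\sigma(\nu)=V(\nu)+\frac{\sigma^2}{2}\int_0^T\Ent(\nu_t)\,dt .
\]
Here $\Ent(\mu)=\int\mu\ln\mu\,da$ if $\mu$ has a density and $\Ent(\mu)=+\infty$ otherwise, and $V^\sigma=+\infty$ wherever $V=+\infty$.

\subsection{System of Mean-Field Langevin Equations}

With the Hamiltonian $H(t,x,a,p,z)=L(t,x,a,z)+p\cdot\phi(t,x,a,z)$, we associate to a control $\nu$ the adjoint process and the drift
\begin{align*}
P^\nu_t&=\nabla_xG(X^\nu_T,Z)+\int_t^T\!\int_{\R^m}\nabla_xH(r,X^\nu_r,a,P^\nu_r,Z)\,\nu_r(da)\,dr,\\
b^\nu_t(a)&=-\E\big[\nabla_aH(t,X^\nu_t,a,P^\nu_t,Z)\big].
\end{align*}
Let $W$ be a Brownian motion in $\R^m$ on a probability space $\Omega$ with expectation $\EE$, and let $\cF_0$ be a $\sigma$-field independent of $W$. The mean-field Langevin system is
\begin{equation}\label{eq:sys}
\Theta^s_t=\Theta^0_t+\int_0^s b^{\nu^u}_t(\Theta^u_t)\,du+\sigma W_s,\qquad \nu^s_t=\Law(\Theta^s_t),\qquad s\ge0,
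\end{equation}
for almost every $t\in[0,T]$. Solutions are jointly measurable in $(s,t,\omega)$. Initial values are always $\mathcal B([0,T])\otimes\cF_0$-measurable and satisfy
\begin{equation}\label{eq:init}
\int_0^T\EE|\Theta^0_t|\,dt<\infty .
\end{equation}
A control $\nu$ is an \emph{invariant measure} if $\nu^0=\nu$ implies $\nu^s=\nu$ for all $s\geq 0$.

\subsection{Notation}

We write $\cP_1$ for the probability measures on $\R^m$ with finite first moment and $\cW_1$ for the Wasserstein distance on $\cP_1$. Let $\cV_1$ be the set of controls with $\int_0^T\!\int|a|\,\nu_t(da)\,dt<\infty$, equipped with
\[
\WT(\nu,\tilde\nu)=\int_0^T\cW_1(\nu_t,\tilde\nu_t)\,dt .
\]
This is the $L^1$ space of maps from $[0,T]$ to the complete separable space $\cP_1$ \cite[Theorem 6.18]{Vil09}, so it is complete.

Let $f:[0,\infty)\to[0,\infty)$ be concave, increasing, and bounded above and below by positive multiples of $r$. Then $f(|a-\tilde a|)$ is a metric equivalent to the Euclidean one. We say that $h:\R^m\to\R$ \emph{has modulus} $f$ if $|h(a)-h(\tilde a)|\le f(|a-\tilde a|)$ for all $a,\tilde a$. The Kantorovich--Rubinstein theorem \cite[Theorems 4.1 and 5.10]{Vil09} states that, for $\mu,\tilde\mu\in\cP_1$,
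\begin{equation}\label{eq:KR}
\cW_f(\mu,\tilde\mu):=\min_{\pi}\int f(|a-\tilde a|)\,\pi(da,d\tilde a)=\sup_h\int h\,d(\mu-\tilde\mu),
\end{equation}
where $\pi$ ranges over the couplings of $\mu$ and $\tilde\mu$, and $h$ over the functions with modulus $f$. In particular $\cW_f$ is a metric.

Throughout, $N$ is a standard real Gaussian variable, $x^\pm=\max(\pm x,0)$, and $C$ denotes positive constants whose value is unimportant.

\section{Main Results}\label{sec:main}

\subsection{Wellposedness}

The first assumption collects the standing hypotheses of \cite{HKR19} and its Assumption 3.1.

\begin{assum}\label{ass:reg}
The coefficients $\phi,L,G$ are of class $C^1$ in $(x,a)$, and
\begin{itemize}
\item $\phi$, $\nabla_x\phi$, $\nabla_xL$, $\nabla_xG$, $H(\cdot,0,0,0,\cdot)$ and $\nabla_aH(\cdot,0,0,0,\cdot)$ are bounded;
\item $\phi$, $\nabla_x\phi$, $\nabla_a\phi$, $\nabla_xL$, $\nabla_aL$ and $\nabla_xG$ are Lipschitz in $(x,a)$, uniformly in $(t,z)$.
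\end{itemize}
\end{assum}

The equations for $X^\nu$ and $P^\nu$ then have unique solutions, with values in compact sets $\cK_x$ and $\cK_p$ that do not depend on $\nu$. As in \cite{HKR19}, conditions on $H$ are only imposed for $(x,p)\in\cK_x\times\cK_p$. Let $K$ be a common Lipschitz constant of $\nabla_aH$, $\nabla_xH$, $\nabla_xG$ and $\phi$ on this set, in the sense that their increments are at most $K(|x-\tilde x|+|a-\tilde a|+|p-\tilde p|)$. Put
\[
\gamma=K^2(1+K)e^{2KT}.
\]
Each $b^\nu_t$ is $K$-Lipschitz, and $b^\nu_t(0)$ is bounded uniformly in $(t,\nu)$.

\begin{prop}\label{prop:well}
Under Assumption \ref{ass:reg}, the system \eqref{eq:sys} has exactly one solution for each initial value satisfying \eqref{eq:init}. The map $s\mapsto\Theta^s$ is continuous in $\LL:=L^1([0,T]\times\Omega;\R^m)$, and the increments of $W$ after time $s$ are independent of $\Theta^s$.
\end{prop}

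\subsection{Contraction}

\begin{assum}\label{ass:kappa}
For some continuous $\kappa:(0,\infty)\to\R$ with $\limsup_{r\to\infty}\kappa(r)<0$ and $\int_0^1r\kappa^+(r)\,dr<\infty$, every vector field $b=-\nabla_aH(t,x,\cdot,p,z)$ satisfies
\begin{equation}\label{eq:kappa}
(a-\tilde a)\cdot\big(b(a)-b(\tilde a)\big)\le\kappa(|a-\tilde a|)\,|a-\tilde a|^2,\qquad a\ne\tilde a .
\end{equation}
\end{assum}

This is Assumption 3.10 of \cite{HKR19}. There the integrability condition is written with $\kappa$ instead of $\kappa^+$, which is equivalent because \eqref{eq:kappa} forces $\kappa\ge-K$. Averaging over $Z$ shows that each $b^\nu_t$ satisfies \eqref{eq:kappa}. Define
\begin{gather*}
R_1=\inf\{R\ge0:\ \kappa(r)\le0\text{ for all }r\ge R\},\\
R_2=\inf\{R\ge R_1:\ \kappa(r)R(R-R_1)\le-4\sigma^2\text{ for all }r\ge R\},\\
\varphi(r)=\exp\Big(-\frac1{2\sigma^2}\int_0^ru\kappa^+(u)\,du\Big),\qquad
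\Phi(r)=\int_0^r\varphi(u)\,du,\qquad
\frac1c=\int_0^{R_2}\frac{\Phi(u)}{\varphi(u)}\,du .
\end{gather*}

\begin{thm}[{\cite[Theorem 3.11]{HKR19}}]\label{thm:main}
Under Assumptions \ref{ass:reg} and \ref{ass:kappa}, the marginal laws $\nu^s,\tilde\nu^s$ of any two solutions of \eqref{eq:sys} with initial values satisfying \eqref{eq:init} obey
\begin{equation}\label{eq:main}
\WT(\nu^s,\tilde\nu^s)\le\frac{2}{\varphi(R_1)}\exp\Big(\Big(\frac{2\gamma T}{\varphi(R_1)}-c\sigma^2\Big)s\Big)\,\WT(\nu^0,\tilde\nu^0),\qquad s\ge0 .
\end{equation}
If $2\gamma T/\varphi(R_1)<c\sigma^2$, the system has exactly one invariant measure in $\cV_1$.
\end{thm}

\begin{rem}
The statement in \cite{HKR19} also lists its Assumption 3.3, which asks for dissipativity and higher derivatives in $a$. We need it neither for the theorem nor for the corollary below.
\end{rem}

\begin{cor}[{\cite[Corollary 3.14]{HKR19}}]\label{cor:opt}
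Suppose that Assumptions \ref{ass:reg} and \ref{ass:kappa} hold, that $2\gamma T/\varphi(R_1)<c\sigma^2$, and that $V^\sigma$ attains a finite minimum at a control $\nu^*$. Then $\nu^*$ is the invariant measure of Theorem \ref{thm:main}. In particular $\WT(\nu^s,\nu^*)\to0$ exponentially fast for every solution.
\end{cor}

\section{Wellposedness of the System}\label{sec:well}

The constant $\gamma$ measures the dependence of the drift on the control.

\begin{lem}\label{lem:stab}
Under Assumption \ref{ass:reg}, for all $\nu,\tilde\nu\in\cV_1$, $t\in[0,T]$ and $a\in\R^m$,
\[
|X^\nu_t-X^{\tilde\nu}_t|+|P^\nu_t-P^{\tilde\nu}_t|\le K(1+K)e^{2KT}\,\WT(\nu,\tilde\nu),\qquad
|b^\nu_t(a)-b^{\tilde\nu}_t(a)|\le\gamma\,\WT(\nu,\tilde\nu).
\]
\end{lem}

\begin{proof}
Set $x_t=|X^\nu_t-X^{\tilde\nu}_t|$, $p_t=|P^\nu_t-P^{\tilde\nu}_t|$ and $y_t=K\int_0^t\big(x_r+\cW_1(\nu_r,\tilde\nu_r)\big)dr$. The state equation gives $x_t\le y_t$, so $y_T\le Ke^{KT}\,\WT(\nu,\tilde\nu)$ by Gronwall's lemma. The adjoint equation gives $p_t\le Kx_T+(y_T-y_t)+K\int_t^Tp_r\,dr$. Adding the bounds on $x_t$ and $p_t$,
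\[
x_t+p_t\le(1+K)\,y_T+K\int_t^T(x_r+p_r)\,dr ,
\]
and Gronwall's lemma yields the first estimate. The second follows since $\nabla_aH$ is $K$-Lipschitz.
\end{proof}

As the noise is additive, \eqref{eq:sys} is an ordinary differential equation in $\LL$. This point of view is well known, compare \cite{CDFM20}.

\begin{proof}[Proof of Proposition \ref{prop:well}]
For $\theta\in\LL$, let $\nu=(\Law(\theta_t))_t$ and define $B(\theta)_t=b^\nu_t(\theta_t)$. The $\WT$ distance between the laws of two elements of $\LL$ is at most their distance in $\LL$. Hence $B:\LL\to\LL$ is $(K+\gamma T)$-Lipschitz by Lemma \ref{lem:stab}. Since $s\mapsto W_s$ is continuous in $\LL$, Picard iteration gives a unique continuous curve in $\LL$ such that
\begin{equation}\label{eq:ode}
\Theta^s=\Theta^0+\int_0^sB(\Theta^u)\,du+\sigma W_s,\qquad s\ge0 .
\end{equation}
The iterates at time $s$ depend only on $\Theta^0$ and $(W_u)_{u\le s}$, which proves the independence.

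Evaluating the right-hand side of \eqref{eq:ode} pathwise, with a jointly measurable version of the integrand, gives a solution of \eqref{eq:sys}. Conversely, the drifts have uniformly linear growth, so any solution of \eqref{eq:sys} satisfies $\sup_{u\le s}|\Theta^u_t|\le C_s(1+|\Theta^0_t|+\sup_{u\le s}|W_u|)$. By dominated convergence and Fubini's theorem, it is a continuous curve in $\LL$ solving \eqref{eq:ode}.
\end{proof}

\section{Proofs of the Contraction Results}\label{sec:contraction}

Assumptions \ref{ass:reg} and \ref{ass:kappa} are in force, and we abbreviate $A=2/\varphi(R_1)$.

\subsection{The Distance}

We take $f'=\varphi g$ as in \cite{Ebe16}. There $g'$ is cut off at $R_2$, which makes $f''$ jump. Here a positive part does the cutting.

\begin{lem}\label{lem:f}
There is a concave function $f\in C^1([0,\infty))\cap C^2((0,\infty))$ such that $f(0)=0$, $1/A\le f'\le1$ and
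\begin{equation}\label{eq:f}
2\sigma^2f''(r)+r\kappa(r)f'(r)\le-c\sigma^2f(r),\qquad r>0 .
\end{equation}
\end{lem}

\begin{proof}
Define
\[
q(r)=\Big(\frac{c\,\Phi(r)}{\varphi(r)}-\frac{r\kappa^-(r)}{2\sigma^2}\Big)^{+},\qquad
g(r)=1-\frac12\int_0^rq(u)\,du,\qquad f(r)=\int_0^r\varphi(u)g(u)\,du .
\]
Let $r>R_2$, so that $\kappa^-(r)R_2(R_2-R_1)\ge4\sigma^2$. The function $\varphi$ is constant on $[R_1,\infty)$, and $\Phi(u)\ge u\Phi(r)/r$ for $u\le r$ by concavity. Therefore
\[
\frac1c\ge\int_{R_1}^{R_2}\frac{\Phi(u)}{\varphi(u)}\,du
\ge\frac{\Phi(r)}{r\varphi(r)}\,\frac{R_2^2-R_1^2}{2}
\ge\frac{\Phi(r)}{r\varphi(r)}\,\frac{2\sigma^2}{\kappa^-(r)},
\]
which says that $q(r)=0$. Consequently $\int_0^\infty q\le c\int_0^{R_2}\Phi/\varphi=1$, and $\frac12\le g\le1$. Thus $f'=\varphi g$ is nonincreasing, $1/A\le f'\le1$ and $f\le\Phi$. Finally, $q$ is continuous on $(0,\infty)$ and $2\sigma^2\varphi'=-r\kappa^+\varphi$, so $f$ is $C^2$ there and
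\[
2\sigma^2f''+r\kappa f'=-\varphi\,\big(r\kappa^-g+\sigma^2q\big)
\le-\sigma^2\varphi\,\Big(\frac{r\kappa^-}{2\sigma^2}+q\Big)\le-c\sigma^2\Phi\le-c\sigma^2f. \qedhere
\]
\end{proof}

We fix this $f$ and extend it to $\R$ by $f(-r)=-f(r)$. The extension is $1$-Lipschitz.

\subsection{One Gaussian Step}

\begin{lem}\label{lem:fold}
If $h$ has modulus $f$ and $\tau>0$, then $h_\tau(a):=\EE\,h(a+\sigma W_\tau)$ satisfies
\[
h_\tau(a)-h_\tau(\tilde a)\le f_\tau(|a-\tilde a|),\qquad\text{where}\quad
f_\tau(r):=\min\big\{f(r),\ \EE f(r+2\sigma\sqrt\tau\,N)\big\}.
\]
\end{lem}

\begin{proof}
Let $r=|a-\tilde a|$. The bound by $f(r)$ holds because $h_\tau$ is an average of translates of $h$. Since $f$ is odd, $f_\tau(0)=0$, and we may assume $r>0$. Put
\[
e=\frac{a-\tilde a}{r},\qquad \ell(v)=(2v-a-\tilde a)\cdot e,\qquad v^*=v-\ell(v)e .
\]
Then $v\mapsto v^*$ is the reflection that exchanges $a$ and $\tilde a$, with $\ell(v^*)=-\ell(v)$ and $|v-v^*|=|\ell(v)|$. If $n(v)$ is the density of $a+\sigma W_\tau$, then $n(v^*)$ is the density of $\tilde a+\sigma W_\tau$. On $\{\ell>0\}$ the point $v$ is closer to $a$ than to $\tilde a$, so $n(v)\ge n(v^*)$. Hence
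\begin{align*}
h_\tau(a)-h_\tau(\tilde a)&=\int_{\{\ell>0\}}\big(h(v)-h(v^*)\big)\big(n(v)-n(v^*)\big)\,dv\\
&\le\int_{\{\ell>0\}}f(\ell(v))\big(n(v)-n(v^*)\big)\,dv=\int_{\R^m}f(\ell(v))\,n(v)\,dv ,
\end{align*}
the last equality because $f$ is odd. It remains to note that $\ell(a+\sigma W_\tau)=r+2\sigma\,e\cdot W_\tau$.
\end{proof}

For a Lipschitz field $b$ and $\mu\in\cP_1$, let $Q^b_\tau\mu$ be the law of the Euler step $\xi+\tau b(\xi)+\sigma W_\tau$, where $\xi\sim\mu$ is independent of $W_\tau$.

\begin{lem}\label{lem:step}
Let $b$ be $K$-Lipschitz and satisfy \eqref{eq:kappa}. For $\mu,\tilde\mu\in\cP_1$, the quotient
\[
\Delta_\tau=\frac{\cW_f(Q^b_\tau\mu,Q^b_\tau\tilde\mu)-\cW_f(\mu,\tilde\mu)}{\tau}
\]
satisfies $\Delta_\tau\le AK\,\cW_f(\mu,\tilde\mu)$ for all $\tau>0$, and $\limsup_{\tau\downarrow0}\Delta_\tau\le-c\sigma^2\,\cW_f(\mu,\tilde\mu)$.
\end{lem}

\begin{proof}
Let $\pi$ be optimal for $\cW_f(\mu,\tilde\mu)$, and write $r=|a-\tilde a|$ and $r_\tau=|a-\tilde a+\tau(b(a)-b(\tilde a))|$. For every $h$ with modulus $f$, Lemma \ref{lem:fold} gives
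\[
\int h\,d(Q^b_\tau\mu-Q^b_\tau\tilde\mu)=\int\Big(h_\tau\big(a+\tau b(a)\big)-h_\tau\big(\tilde a+\tau b(\tilde a)\big)\Big)d\pi\le\int f_\tau(r_\tau)\,d\pi .
\]
By \eqref{eq:KR},
\begin{equation}\label{eq:quot}
\Delta_\tau\le\int\frac{f_\tau(r_\tau)-f(r)}{\tau}\,d\pi .
\end{equation}
Since $f_\tau\le f$ and $|r_\tau-r|\le\tau Kr$, the integrand is at most $Kr\le AKf(r)$. This proves the first claim and allows us to use Fatou's lemma in \eqref{eq:quot}. So it suffices to show that the upper limit of the integrand is at most $-c\sigma^2f(r)$ at each point $(a,\tilde a)$.

If $r=0$, the integrand is zero. If $r>0$, then $r_\tau=r+\beta\tau+o(\tau)$, where $\beta=(a-\tilde a)\cdot(b(a)-b(\tilde a))/r\le r\kappa(r)$. The variable $Y=r_\tau-r+2\sigma\sqrt\tau\,N$ has moments
\[
\EE Y=\beta\tau+o(\tau),\qquad \EE Y^2=4\sigma^2\tau+o(\tau),\qquad \EE|Y|^3=o(\tau).
\]
As $f$ is Lipschitz on $\R$ and $C^2$ near $r$, for every $\eta>0$ the remainder of its second-order Taylor expansion at $r$ is bounded by $\eta Y^2+C_{\eta,r}|Y|^3$. Using $f'\ge0$ and \eqref{eq:f}, we get
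\[
\limsup_{\tau\downarrow0}\frac{f_\tau(r_\tau)-f(r)}{\tau}\le\lim_{\tau\downarrow0}\frac{\EE f(r+Y)-f(r)}{\tau}=\beta f'(r)+2\sigma^2f''(r)\le-c\sigma^2f(r). \qedhere
\]
\end{proof}

\subsection{Contraction towards the Invariant Measure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1.} The metric $\cD(\nu,\tilde\nu)=\int_0^T\cW_f(\nu_t,\tilde\nu_t)\,dt$ on $\cV_1$ satisfies
\begin{equation}\label{eq:equiv}
\cD\le\WT\le A\,\cD .
\end{equation}
Let $D(s)=\cD(\nu^s,\tilde\nu^s)$, which is continuous by Proposition \ref{prop:well}. Fix $s\ge0$, put $b_t=b^{\nu^s}_t$, and define $Q_\tau\mu=(Q^{b_t}_\tau\mu_t)_t$ for $\mu\in\cV_1$. The integrand in \eqref{eq:ode} is continuous, so
\[
\Theta^{s+\tau}=\Theta^s+\tau B(\Theta^s)+\sigma(W_{s+\tau}-W_s)+o(\tau)\qquad\text{in }\LL ,
\]
where the Brownian increment is independent of $\Theta^s$. The same expansion holds for the second solution, whose drift at time $s$ differs from $b_t$ by at most $\gamma\WT(\nu^s,\tilde\nu^s)\le\gamma AD(s)$, by Lemma \ref{lem:stab}. Thus
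\[
\cD(\nu^{s+\tau},Q_\tau\nu^s)=o(\tau),\qquad
\cD(\tilde\nu^{s+\tau},Q_\tau\tilde\nu^s)\le\tau\gamma TA\,D(s)+o(\tau).
\]
Next, apply Lemma \ref{lem:step} for each $t$ and Fatou's lemma in $t$, the domination being the first claim of that lemma. This gives
\[
\cD(Q_\tau\nu^s,Q_\tau\tilde\nu^s)\le(1-c\sigma^2\tau)\,D(s)+o(\tau).
\]
By the triangle inequality,
\[
\limsup_{\tau\downarrow0}\frac{D(s+\tau)-D(s)}{\tau}\le\lambda D(s),\qquad\text{where}\quad\lambda=\gamma TA-c\sigma^2 .
\]
So the continuous function $e^{-\lambda s}D(s)$ has a nonpositive upper right derivative everywhere, and is therefore nonincreasing. By \eqref{eq:equiv},
\[
\WT(\nu^s,\tilde\nu^s)\le AD(s)\le Ae^{\lambda s}D(0)\le Ae^{\lambda s}\,\WT(\nu^0,\tilde\nu^0),
\]
which is \eqref{eq:main}.

\emph{Step 2.} Every element of $\cV_1$ is the law of an initial value $\Theta^0_t=\psi(t,\xi)$, with $\psi$ measurable and $\xi$ uniform on $[0,1]$ \cite[Lemma 3.22]{Kal02}. Step 1 compared the two solutions only through their laws, so it applies to solutions on different probability spaces. It follows that $\nu^s$ is a function $\cS_s\nu^0$ of $\nu^0$. Restarting \eqref{eq:ode} at time $u$ shows that $\cS_{s+u}=\cS_s\cS_u$.

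If $\lambda<0$, choose $u$ with $Ae^{\lambda u}<1$. Then $\cS_u$ is a strict contraction of the complete space $\cV_1$ and has a unique fixed point $\nu^\infty$. For any $s$, the control $\cS_s\nu^\infty$ is also fixed by $\cS_u$, hence equal to $\nu^\infty$. So $\nu^\infty$ is invariant. Any invariant measure in $\cV_1$ is fixed by $\cS_u$, which gives uniqueness.
\end{proof}

\subsection{Identification with the Optimal Control}

We compare the minimizer with the Gibbs measure of its own Hamiltonian, a device familiar from the convex theory \cite{Chi22,NWS22}. We also use the following classical fact. If $U\in C^1(\R^m)$ has a Lipschitz gradient and $\mu\propto e^{-2U/\sigma^2}$ is a probability density, then $\mu$ is invariant for $d\Theta^s=-\nabla U(\Theta^s)\,ds+\sigma\,dW_s$. Indeed, integration by parts shows that the generator applied to any function in $C_c^\infty$ has $\mu$-integral zero, and Echeverr\'ia's theorem \cite[Chapter 4, Theorem 9.17]{EK86} applies.

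\begin{proof}[Proof of Corollary \ref{cor:opt}]
\emph{Step 1.} Taking $\tilde a=0$ in \eqref{eq:kappa} and using Assumption \ref{ass:reg}, we find $a\cdot\nabla_aH\ge|a|^2/C-C$ and $|\nabla_aH|\le C(1+|a|)$. Integration along rays gives
\begin{equation}\label{eq:quad}
|a|^2/C-C\le H(t,x,a,p,z)\le C(1+|a|^2)\qquad\text{for }(x,p)\in\cK_x\times\cK_p .
\end{equation}
The same bounds hold for $L$, as $\phi$ is bounded. Since $V^\sigma(\nu^*)$ is finite, $\nu^*$ has a finite second moment on $[0,T]\times\R^m$, and $t\mapsto\Ent(\nu^*_t)$ is integrable. Write $X^*,P^*$ for its state and adjoint processes, and set
\[
U_t(a)=\E\big[H(t,X^*_t,a,P^*_t,Z)\big],\qquad \mu_t(da)\propto e^{-2U_t(a)/\sigma^2}\,da .
\]
By \eqref{eq:quad}, the second moment and the entropy of the probability measure $\mu_t$ are bounded in $t$.

\emph{Step 2.} For $\eps\in(0,1)$, let $\nu^\eps=\nu^*+\eps(\mu-\nu^*)$ and $\delta_t=X^{\nu^\eps}_t-X^*_t$. Since $\WT(\nu^\eps,\nu^*)\le\eps\WT(\mu,\nu^*)$, Lemma \ref{lem:stab} gives $\delta_t=O(\eps)$ uniformly in $(t,Z)$. Abbreviate $H_t(x,\rho)=\int H(t,x,a,P^*_t,Z)\,\rho(da)$. The terminal cost changes by $P^*_T\cdot\delta_T+O(\eps^2)$. Writing $P^*_T\cdot\delta_T=\int_0^T\frac{d}{dt}(P^*_t\cdot\delta_t)\,dt$, we obtain
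\begin{align*}
V(\nu^\eps)-V(\nu^*)&=\E\int_0^T\Big(H_t(X^*_t+\delta_t,\nu^\eps_t)-H_t(X^*_t,\nu^*_t)-\nabla_xH_t(X^*_t,\nu^*_t)\cdot\delta_t\Big)dt+O(\eps^2)\\
&=\eps\int_0^T\!\int U_t\,d(\mu_t-\nu^*_t)\,dt+O(\eps^2),
\end{align*}
because $\nabla_xH$ is bounded and Lipschitz in $x$. By convexity, $\Ent(\nu^\eps_t)-\Ent(\nu^*_t)\le\eps\big(\Ent(\mu_t)-\Ent(\nu^*_t)\big)$. Dividing the inequality $0\le V^\sigma(\nu^\eps)-V^\sigma(\nu^*)$ by $\eps$ and letting $\eps\to0$, we arrive at
\[
0\le\int_0^T\Big(\int U_t\,d(\mu_t-\nu^*_t)+\frac{\sigma^2}2\big(\Ent(\mu_t)-\Ent(\nu^*_t)\big)\Big)dt
=-\frac{\sigma^2}2\int_0^T\!\int\ln\frac{d\nu^*_t}{d\mu_t}\,d\nu^*_t\,dt .
\]
Relative entropy is nonnegative and vanishes only for equal measures, so $\nu^*=\mu$.

\emph{Step 3.} We have $b^{\nu^*}_t=-\nabla U_t$. By the fact recalled above, the diffusions with these fixed drifts and initial laws $\nu^*_t$ keep the laws $\nu^*_t$ for all $s$. They therefore solve \eqref{eq:sys}, and $\nu^*\in\cV_1$ is invariant. Theorem \ref{thm:main} gives $\nu^*=\nu^\infty$, and \eqref{eq:main} with $\tilde\nu^0=\nu^*$ gives the exponential convergence.
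\end{proof}

\end{document}
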